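\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Simple Algorithm for Bounded-Difference Min-Plus Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chi, Duan and Xie proved that the min-plus product of two $n\times n$ bounded-difference matrices can be computed in randomized time $\tilde O(n^{2+\omega/3})$, and in time $\tilde O(n^{2.779})$ with rectangular matrix multiplication. We give a short proof of this theorem. The algorithm consists of one square matrix multiplication, which counts sums modulo a random prime, and one loop, which removes the false positives. It uses no blocks, rounding, approximate product, segments or recursion. Its expected running time is $\tilde O(n^{(3+\omega)/2})=O(n^{2.687})$, so it also recovers, for these matrices, the stronger bound of Chi, Duan, Xie and Zhang.
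\end{abstract}

\section{Introduction}

For $n\times n$ matrices $A$ and $B$, the min-plus product $C=A\star B$ has entries $C_{i,j}=\min_{1\le k\le n}\{A_{i,k}+B_{k,j}\}$. Computing it is as hard as computing all-pairs shortest paths. A truly subcubic algorithm for general inputs was found only recently~\cite{AV26}, and its exponent is very close to $3$.

Much faster algorithms exist for structured inputs. For integer entries of absolute value at most $W$, time $\tilde O(Wn^\omega)$ suffices~\cite{AGM97}, where $\omega$ is the exponent of matrix multiplication. Bringmann, Grandoni, Saha and Vassilevska Williams~\cite{BGSV19} studied matrices whose entries may be large but vary slowly.

\begin{definition}
An integer matrix $X$ is \emph{$\delta$-bounded-difference} if
\[
|X_{i,j}-X_{i,j+1}|<\delta \qquad\text{and}\qquad |X_{i,j}-X_{i+1,j}|<\delta
\]
whenever these entries exist. It is \emph{bounded-difference} if this holds with $\delta=O(1)$.
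\end{definition}

They computed the product of two such matrices in truly subcubic time, and deduced truly subcubic algorithms for language edit distance and RNA folding. Chi, Duan and Xie~\cite{CDX22} lowered the randomized running time to $\tilde O(n^{2+\omega/3})$, and to $\tilde O(n^{2.779})$ by rectangular matrix multiplication. Chi, Duan, Xie and Zhang~\cite{CDXZ22} then reached $\tilde O(n^{(3+\omega)/2})$.

\subsection{Our Result}

We give a simple proof of the following theorem.

\begin{theorem}\label{thm:main}
The min-plus product of any two bounded-difference $n\times n$ matrices can be computed by a randomized algorithm which is always correct and runs in time $\tilde O(n^{(3+\omega)/2})$, in expectation and with high probability. In particular, it can be computed in randomized time $\tilde O(n^{2+\omega/3})$, and in randomized time $\tilde O(n^{2.779})$.
\end{theorem}

The second sentence is the main theorem of~\cite{CDX22}. It follows from the first, because $\omega<2.373$~\cite{AV21} gives both $(3+\omega)/2<2+\omega/3$ and $(3+\omega)/2<2.687$.

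As usual, we write the cost of matrix multiplication as $\tilde O(n^\omega)$ arithmetic operations. If $\omega$ is read strictly as an infimum, run the proof with $\omega+\varepsilon$ in its place. The two strict inequalities above absorb a small $\varepsilon>0$.

\subsection{Overview of our algorithm}

Adjacent entries of $C$ differ by less than $\delta$, so once $C_{i,j-1}$ is known there are only $O(1)$ candidates $t$ for $C_{i,j}$. For each candidate we count the indices $k$ with $A_{i,k}+B_{k,j}=t$. One matrix multiplication, of cost $\tilde O(pn^\omega)$, counts the indices with $A_{i,k}+B_{k,j}\equiv t$ modulo a random prime $p$, for all $i,j,t$ at once. It remains to subtract the \emph{collisions}, for which the sum is one of the wrong values $t\pm p,\,t\pm2p,\dots$.

We find the collisions by walking along $k$. The sum changes slowly with $k$, so when it is at distance $d$ from the nearest wrong value, we can skip about $d$ indices. The sum may stay near $t$ for a long time, but this does not slow the walk, since $t$ is not a wrong value. It is unlikely to stay near the wrong values, since these depend on the random prime. The walk therefore takes $\tilde O(n/p)$ steps in expectation, and we balance $pn^\omega$ against $n^3/p$.

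\subsection{Related work}

The idea of computing a polynomial matrix product and then subtracting collisions appears in~\cite{CDX22}. There it is combined with candidate sets, sampled columns, a random allocation of segments, and a recursion on the block size.

Hashing modulo a random prime was brought to this problem in~\cite{CDXZ22}. The basic algorithm of that paper has three phases: it computes an approximate min-plus product, multiplies matrices of bivariate polynomials, and lists and subtracts the erroneous terms. A lemma of Jin, Kirkpatrick, Stawarz and Vassilevska Williams~\cite[Section~3.2]{JKSV25} applies the same three phases to square blocks. Neither reaches the exponent $(3+\omega)/2$, for which~\cite{CDXZ22} refines the approximation one bit at a time.

Closest to our presentation is the streamlined, deterministic algorithm of Jin, Park, Saha and Xu~\cite{JPSX26}. As they do, we test a candidate by comparing the number of congruent sums with the number of false positives. They obtain the candidates by recursive halving, split the entries into high and low parts after a residue-shifting reduction, and find the false positives through a hierarchy of active segments. The algorithms of~\cite{CDXZ22,JPSX26} also handle monotone matrices, a more general case that we do not treat.

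Our contribution is to find the collisions by the walk of Section~\ref{sec:collisions}. The walk answers each query on its own, so the candidates can be read from the previous entry of $C$. This removes both the approximation phase and the hierarchy. The step rule is familiar in computer graphics as sphere tracing~\cite{Hart96}, and bounding the number of steps by a sum of reciprocal step lengths is a discrete form of continuous amortization~\cite{BKY09}.

\subsection{Structure of our paper}

Section~\ref{sec:alg} contains the whole proof. We count congruent sums in Section~\ref{sec:congruent}, count collisions in Section~\ref{sec:collisions}, and combine the two counts in Section~\ref{sec:time}. The only outside tools are fast multiplication of matrices and of integers, and the classical fact that $[P,2P]$ contains $\Omega(P/\log P)$ primes for $P\ge2$.

\section{The algorithm}\label{sec:alg}

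We work on a word RAM whose words hold an index or an input entry. Assume that $n\ge2$ and that $\delta$ is an integer, and write $[n]=\{1,\dots,n\}$. Subtracting $A_{1,1}$ from all entries of $A$ and $B_{1,1}$ from all entries of $B$ only shifts $C$, so we may assume that all entries have absolute value $O(n)$.

Let $P=\lceil n^{(3-\omega)/2}\rceil$. List the primes in $[P,2P]$ by a sieve, and choose one of them, $p$, uniformly at random.

\subsection{Handle congruent sums}\label{sec:congruent}

For $i,j\in[n]$ and an integer $t$, let $N(i,j,t)$ be the number of $k\in[n]$ with $A_{i,k}+B_{k,j}\equiv t\pmod p$. We compute these numbers by the standard encoding of entries as exponents~\cite{AGM97}.

\begin{lemma}\label{lem:table}
After $\tilde O(Pn^\omega)$ preprocessing time, each $N(i,j,t)$ can be read in $O(1)$ time.
\end{lemma}

\begin{proof}
Multiply the matrices with entries $x^{A_{i,k}\bmod p}$ and $x^{B_{k,j}\bmod p}$. For $r=t\bmod p$, the number $N(i,j,t)$ is the sum of the coefficients of $x^r$ and $x^{r+p}$ in entry $(i,j)$ of the product. All coefficients lie between $0$ and $n$. So if we substitute for $x$ the least power of two greater than $n$, they become the base-$x$ digits of the entries of an integer matrix product. This product takes $\tilde O(n^\omega)$ operations on integers of $O(p\log n)$ bits, each costing $\tilde O(P)$ time.
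\end{proof}

\subsection{Handle collisions}\label{sec:collisions}

Fix $i,j,t$ and put $z_k=A_{i,k}+B_{k,j}-t$. Call $k\in[n]$ a \emph{collision} if $z_k$ is a \emph{nonzero} multiple of $p$. Let
\[
d_k~=~\min_{q\in\mathbb Z\setminus\{0\}}|z_k-qp|
\]
be the distance from $z_k$ to the nearest such multiple. It is an integer in $[0,p]$, it can be computed in $O(1)$ time, and it is zero exactly when $k$ is a collision. By the triangle inequality and the bounded-difference property,
\begin{equation}\label{eq:lip}
|d_m-d_k|~\le~|z_m-z_k|~<~2\delta(m-k)\qquad\text{for }1\le k<m\le n.
\end{equation}

\begin{algorithm}[H]
\caption{\textsc{Collisions}$(i,j,t)$}
\begin{algorithmic}[1]
\State $c\gets0$, \ $k\gets1$
\While{$k\le n$}
  \State compute $d_k$; \ \textbf{if} $d_k=0$ \textbf{then} $c\gets c+1$
  \State $k\gets k+1+\lfloor d_k/(2\delta)\rfloor$
\EndWhile
\State \Return $c$
\end{algorithmic}
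\end{algorithm}

\begin{lemma}\label{lem:walk}
The procedure returns the number of collisions, and its number of iterations is at most
\[
1+4\delta\sum_{m=1}^n\frac1{1+d_m}.
\]
\end{lemma}

\begin{proof}
Consider the iteration at $k$. An index $m\le n$ that it skips satisfies $0<m-k\le d_k/(2\delta)$. By~\eqref{eq:lip} we get $|d_m-d_k|<d_k$, that is,
\[
0~<~d_m~<~2d_k.
\]
The left inequality shows that no collision is skipped, so the count is correct.

The right inequality bounds the time. Give each index $m\in[n]$ the weight $1/(1+d_m)$, and assign to the iteration at $k$ the index $k$ together with the indices it skips. Unless it is the last iteration, it receives $1+\lfloor d_k/(2\delta)\rfloor\ge(1+d_k)/(2\delta)$ indices, where we use that $d_k$ and $2\delta$ are integers. Each of these has weight at least $1/(2+2d_k)$. So every iteration but the last receives total weight at least $1/(4\delta)$, and no index is assigned twice.
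\end{proof}

\begin{lemma}\label{lem:expect}
If $i,j,t$ do not depend on $p$ and $|t|=O(n)$, then the procedure takes expected time $\tilde O(n/P)$.
\end{lemma}

\begin{proof}
Fix $m\in[n]$ and an integer $s\in[0,2P]$. If $d_m=s$, then one of $z_m-s$ and $z_m+s$ is nonzero and divisible by $p$. These two integers do not depend on $p$ and have absolute value $O(n)$. A nonzero integer of this size has $O(\log n)$ prime divisors, while $p$ is uniform among $\Omega(P/\log P)$ primes. Hence $\mathbb P(d_m=s)=O(\log^2n/P)$, and
\[
\mathbb E\left[\frac1{1+d_m}\right]~=~\sum_{s=0}^{2P}\frac{\mathbb P(d_m=s)}{1+s}~=~O\left(\frac{\log^3n}{P}\right).
\]
Now sum over $m$, apply Lemma~\ref{lem:walk}, and note that $P\le n$.
\end{proof}

\subsection{Correctness and Time Analysis}\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the preprocessing of Lemma~\ref{lem:table}, and compute the first column of $C$ from the definition. Then, for each row $i$ and for $j=2,\dots,n$ in turn, output as $C_{i,j}$ the least integer $t$ with
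\[
|t-C_{i,j-1}|<\delta\qquad\text{and}\qquad N(i,j,t)>\textsc{Collisions}(i,j,t).
\]

By Lemma~\ref{lem:walk}, the second condition holds exactly when $A_{i,k}+B_{k,j}=t$ for some $k$. The least such $t$ is the true value $C_{i,j}$. This value also meets the first condition: passing from $j-1$ to $j$ changes each of the $n$ sums by less than $\delta$, so it changes their minimum by less than $\delta$. By induction on $j$, the output is correct for every $p$.

In particular, the $O(n^2)$ candidate triples $(i,j,t)$ are determined by the true product $C$. They do not depend on $p$ and have $|t|=O(n)$, so Lemma~\ref{lem:expect} applies to each of them. The costs are as follows.
\begin{enumerate}
\item Choosing $p$ and preprocessing take $\tilde O(Pn^\omega)$ time.
\item The first column takes $O(n^2)$ time.
\item Testing the candidates takes $\tilde O(n^3/P)$ expected time.
\end{enumerate}
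With $P=\lceil n^{(3-\omega)/2}\rceil$, the total is $\tilde O(n^{(3+\omega)/2})$ in expectation.

To get this bound with high probability as well, restart with a fresh prime whenever a run exceeds twice the bound on its expected time. By Markov's inequality each run finishes with probability at least $1/2$. So the expected number of runs is at most $2$, and $O(\log n)$ runs suffice with high probability.
\end{proof}

\end{document}
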